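\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ave}{\operatorname{Ave}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\EE}{\mathbb E}

\title[Stability of surjective isometries]
{Stability of surjective isometries on symmetric function spaces: the real case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ and $F$ be real rearrangement-invariant Banach function spaces
over atomless localizable measure spaces, not necessarily order
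continuous. Let $T:E\to F$ be an isomorphism with $\norm T\le1$ and
$\norm{T^{-1}}\le1+\delta$. If the norm of $E$ is not proportional to
the $L_2$-norm, then, on the bounded functions carried by a given set of
finite measure, $T$ is within $O(\delta^{1/60})$ of a weighted
composition operator. The case $\delta=0$ contains the commutative
representation theorem of Guo and Huang.

Approximation in operator norm is possible for all such $T$, as
$\delta\to0$, exactly when the numerical index $n(E)$ is positive. The
error is then at most $C\delta/n(E)$, which is optimal for every $E$ up
to an absolute constant. We also show that $n(E)>0$ when $2$ lies outside
the Boyd interval, and obtain an Amir--Cambern theorem for
rearrangement-invariant spaces on $(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns isomorphisms of small distortion between real
rearrangement-invariant function spaces. The isometries themselves are
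well understood. After the work of Banach and Lamperti on $L_p$
\cite{Banach,Lamperti}, Lumer and Zaidenberg treated complex spaces
\cite{Lumer,Zaidenberg}, and Kalton and Randrianantoanina treated real
spaces on $[0,1]$ \cite{KR}. Guo and Huang \cite[Theorem~1.1]{GH}
recently proved that a surjective isometry between real spaces over
atomless localizable measure spaces is a weighted composition operator,
provided that the norms are order continuous and not proportional to the
$L_2$-norm.

Less is known about operators that are only nearly isometric. There are
the theorems of Amir, Cambern and Benyamini for $C(K)$
\cite{Amir,Cambern,Benyamini}, of Alspach for $L_p$ \cite{Alspach}, and
of de Rancourt and Fakhoury for a class of Orlicz sequence spaces
\cite{dRF}. The last three also cover embeddings, which are not
considered here. We know of no such result for general
rearrangement-invariant spaces. The proofs in \cite{KR,GH} compose
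arbitrarily many isometries, so they do not tolerate an error in the
norm.

Throughout, $(\Omega,\mu)$ and $(\Lambda,\lambda)$ are complete atomless
localizable semifinite measure spaces, and $E=E(\Omega,\mu)$ and
$F=F(\Lambda,\lambda)$ are real rearrangement-invariant Banach function
spaces. As in \cite{GH}, the Fatou property is part of the definition.
Order continuity is not assumed. A \emph{$(1+\delta)$-isomorphism} is a
linear bijection $T:E\to F$ with $\norm T\le1$ and
$\norm{T^{-1}}\le1+\delta$. A bounded operator is \emph{elementary} if it
has the form $Sf=w\,\Phi(f)$, where $w\in L_0(\Lambda,\lambda)$ and $\Phi$
is induced by a complete Boolean homomorphism from the measure algebra of
$\Omega$ into that of $\supp w$. On standard spaces this means
$Sf=w\cdot f\circ\sigma$.

\begin{theorem}\label{thm:local}
Suppose that the norm of $E$ is not proportional to the $L_2$-norm, and
let $A\subseteq\Omega$ have finite measure. There is a constant $C_A$,
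depending only on $E$ and $\mu(A)$, such that for every $F$ and every
$(1+\delta)$-isomorphism $T:E\to F$ there is an elementary operator $S$
with $\norm S\le1$ and
\[
 \norm{Tf-Sf}_F\le C_A\,\delta^{1/60}\norm f_\infty,
 \qquad f\in L_\infty(A).
\]
If $\delta=0$, then $T=w\,\Phi$ on all of $E$, where $w$ has full support
and $\Phi$ is induced by a complete Boolean isomorphism. This
representation is unique.
\end{theorem}

The last assertion contains \cite[Theorem~1.1]{GH}, and our proof does
not use that theorem. The natural next question is whether $S$ can be
chosen close to $T$ in operator norm. This can fail, and the second
theorem determines exactly when it holds. The numerical radius of an
operator $H$ on $E$ and the numerical index of $E$ are
\begin{gather*}
 v(H)=\sup\{|x^*(Hx)|:x\in E,\ x^*\in E^*,\ \norm x=\norm{x^*}=x^*(x)=1\},\\
 n(E)=\inf\{v(H):\norm H=1\}.
\end{gather*}

\begin{theorem}\label{thm:norm}
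There are absolute constants $c_0,C_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $n(E)>0$ and $\delta\le c_0\,n(E)^{120}$, then for every $F$
and every $(1+\delta)$-isomorphism $T:E\to F$ there is an invertible
elementary operator $S$ with $\norm S\le1$ and
\[
 \norm{T-S}\le \frac{C_0\,\delta}{n(E)}.
\]
\item[(ii)] For no $E$ with $n(E)>0$ can $C_0$ be replaced by a number
less than $1/6$, even for $F=E$ and arbitrarily small $\delta$.
\item[(iii)] If $n(E)=0$, then for every $\delta>0$ some
$(1+\delta)$-isomorphism of $E$ onto itself has distance at least $1/20$
from every disjointness preserving operator.
\end{enumerate}
\end{theorem}

Both theorems come from one inequality, which holds for all $E$ and $F$,
including $L_2$. Write $P_Af=\chi_Af$.

\begin{theorem}\label{thm:comm}
There is an absolute constant $C$ such that, for $\delta\le1$, every
$(1+\delta)$-isomorphism $T:E\to F$ satisfies
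\[
 v\bigl([P_A,\,T^{-1}P_BT]\bigr)\le C\delta^{1/60},
 \qquad A\subseteq\Omega,\quad B\subseteq\Lambda.
\]
\end{theorem}

For complex isometries this reflects a fact from Lumer's theory: the
commutator of two Hermitian operators is skew-Hermitian. In the real case
we start, as in \cite{KR}, from the observation that an isometry $T$
satisfies $Tx\cdot(T^{-1})^*x^*\ge0$ whenever $x^*$ norms $x$. The
Borsuk--Ulam theorem shows that this positivity survives, up to an error
$\delta$, when a symmetric random perturbation is averaged out of the
pair $(x,x^*)$. Taking the perturbation uniform on an arithmetic
progression multiplies $x$ and $x^*$ by the \emph{same} factor on a
prescribed small set. Varying the factor produces a nearly nonnegative
quadratic form in two variables, whose discriminant controls the
commutator.

Mart\'{\i}n, Mer\'{\i} and Popov proved that $n(L_p)>0$ for $p\ne2$
\cite{MMP}. We show that $n(E)>0$ whenever $2$ lies outside the Boyd
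interval of $E$. Thus Theorem~\ref{thm:norm}(i) applies, for example, to
every Lorentz space $L_{p,q}$ with $1<p<\infty$, $p\ne2$, under any
equivalent rearrangement-invariant Fatou norm. Theorem~\ref{thm:local}
also implies that a space on $(0,1)$ sufficiently close to $E(0,1)$ in
the Banach--Mazur distance coincides with it.

The exponent $1/60$ in Theorems~\ref{thm:local} and~\ref{thm:comm}, and
with it the threshold in Theorem~\ref{thm:norm}, is not claimed to be
optimal. In Theorem~\ref{thm:local} it cannot exceed $1/2$
(Remark~\ref{rem:example}). We do not treat the noncommutative part of
\cite{GH}.

Sections~\ref{sec:prelim} and~\ref{sec:comm} prepare the proofs of
Theorems~\ref{thm:local} and~\ref{thm:norm}, which are given in
Section~\ref{sec:main}. Section~\ref{sec:appl} contains the applications.
Appendix~\ref{app:normal} deals with the absence of order continuity, and
Appendix~\ref{app:comm} proves Theorem~\ref{thm:comm}.

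\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive absolute constants which may change
from line to line. We write $\ip fg=\int fg$ and $R_A=I-2P_A$. Simple
functions have support of finite measure. The Fatou property is
understood for increasing nets; for order-continuous norms this is
equivalent to the sequential version.

The following facts are in \cite{BS}; on localizable spaces they follow by
restricting to sets of finite measure. The K\"othe dual $E^\times$ is
rearrangement invariant and consists of the order-continuous functionals
on $E$. We have $E^{\times\times}=E$ isometrically, the simple functions
in $E^\times$ norm $E$, and
$\norm{\chi_A}_E\norm{\chi_A}_{E^\times}=\mu(A)$. An operator which is
contractive on $L_1$ and on $L_\infty$ is contractive on $E$.

A \emph{family of cells} is a finite family $\cP$ of disjoint sets of
finite positive measure. Let $E_\cP$ be the span of their indicators and
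$\EE_\cP$ the averaging projection onto it. This projection is
contractive on $E$ and $E^\times$, so the dual of $E_\cP$ is the same span
with the norm of $E^\times$. In particular, a simple function in either
space has a simple norming functional in the other, constant on its level
sets.

The numerical radius is a seminorm, invariant under conjugation by
surjective isometries. It satisfies \cite{BD}
\begin{equation}\label{eq:nr}
 v(H)\le\max_\pm\frac{\norm{I\pm sH}-1}{s},
 \qquad \norm{e^{\pm sH}}\le e^{s\,v(H)},\qquad s>0.
\end{equation}

Call a bounded operator $K:E\to F$ \emph{normal} if
$K^*F^\times\subseteq E^\times$. The normal operators form a norm-closed
space, and they are all the bounded operators when $E$ is order
continuous. An isomorphism is \emph{binormal} if it and its inverse are
normal. For $f\in E$ and $g\in F^\times$ put
\[
 \rho_K(f,g)=\sup\{|\ip{Kf'}{g'}|:|f'|\le|f|,\ |g'|\le|g|\}.
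\]
The next lemma is essentially \cite[Proposition~2.1]{KR}.

\begin{lemma}\label{lem:rho}
If $K$ is normal, then $\rho_K(f_\alpha,g)\to0$ whenever
$f_\alpha\downarrow0$, and whenever $(f_\alpha)$ is an order bounded
sequence tending to zero in measure. The same holds in the second
variable.
\end{lemma}

\begin{proof}
The map $\varphi\mapsto f\,K^*(\varphi g)$ from $L_\infty(\lambda)$ to
$L_1(\mu)$ is weak-star to weak continuous. The image of the unit ball is
therefore weakly compact, hence uniformly integrable. For the second
variable use $\varphi\mapsto g\,K(\varphi f)$.
\end{proof}

It follows that the norm of a normal operator is the supremum of
$|\ip{Kf}g|$ over simple functions $f,g$ in the unit balls. The following
reduction is proved in Appendix~\ref{app:normal}.

\begin{proposition}\label{prop:normal}
If $\delta\le c$, every $(1+\delta)$-isomorphism is within $12\delta$ in
operator norm of a binormal $(1+C\delta)$-isomorphism.
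\end{proposition}

\section{Commutators of band projections}\label{sec:comm}

Three lemmas convert Theorem~\ref{thm:comm} into information about $T$.
The first says that the numerical radius controls an operator on bounded
functions, even when $n(E)=0$.

\begin{lemma}\label{lem:index}
Suppose that the norm of $E$ is not proportional to the $L_2$-norm and
that $\mu(A)<\infty$. There is $C_A$, depending only on $E$ and $\mu(A)$,
such that
\[
 \norm{Hf}_E\le C_A\,v(H)\norm f_\infty
\]
for every bounded operator $H$ on $E$ and every $f\in L_\infty(A)$.
\end{lemma}

\begin{proof}
There is a family of $N\ge4$ cells of a common measure $t$ on whose span
the norm of $E$, and hence that of $E^\times$, is not a multiple of the
Euclidean norm. Otherwise the norm would be a fixed multiple of the
$L_2$-norm on simple functions whose level sets have dyadic rational
measure, and hence everywhere by the Fatou property. The position of the
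cells is immaterial, so any two disjoint sets $D,D'$ of measure $t$ may
serve as the first two.

If $g$ has constant values $g_1,g_2$ on $D,D'$, put
$Jg=g_1\chi_{D'}-g_2\chi_D$. The rotations $e^{sJ}$ and the permutations
generate the orthogonal group, so some $e^{sJ}$ is not contractive for
the norm of $E^\times$ on the span. Since
$e^{sJ}=\lim_k(I-sJ/k)^{-k}$, there are $s\ne0$, $0<\gamma\le1/3$ and a
unit vector $g^0$ of the span with $\norm{g^0-sJg^0}=1-3\gamma$.

Let $z^*$ be simple, vanish on $D\cup D'$, and have norm at most $\gamma$
in $E^\times$. Then $g=g^0+z^*$ satisfies
$\norm{g-sJg}\le\norm g-\gamma$. Choose a simple unit vector $x\in E$,
with constant values $x_1,x_2$ on $D,D'$, such that $\ip xg=\norm g$. We
obtain
\begin{equation}\label{eq:det}
 t\,|x_2g_1-x_1g_2|=|\ip x{Jg}|\ge\gamma/|s|.
\end{equation}
Let $x',g'$ be the parts of $x,g$ outside $D\cup D'$, and let
$|b|=\chi_D$. For $\{i,j\}=\{1,2\}$ and signs $\sigma,\tau$, the
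functional $\sigma g_ib+\tau g_j\chi_{D'}+g'$ attains its norm
$\norm g\le2$ at the unit vector $\sigma x_ib+\tau x_j\chi_{D'}+x'$.
Evaluate $H$ on this pair, multiply by $\sigma$, and average over the
signs. This gives
\[
 |x_i\ip{Hb}{g'}+g_i\ip{Hx'}b|\le2v(H),\qquad i=1,2.
\]
By \eqref{eq:det}, eliminating $\ip{Hx'}b$ yields
$|\ip{Hb}{g'}|\le C_Ev(H)$, where $C_E$ denotes a constant depending only
on $E$. Subtracting the case $z^*=0$ and taking the supremum over $z^*$,
we get
\[
 \norm{P_{(D\cup D')^c}Hb}\le C_Ev(H).
\]
By convexity this holds for all simple $b$ with $|b|\le\chi_D$.

If $\mu(G)\le t$, there are two choices of $(D,D')$ with $G\subseteq D$
whose unions $D\cup D'$ meet exactly in $G$, because $4t\le\mu(\Omega)$.
Hence
\begin{equation}\label{eq:off}
 \norm{P_{G^c}Hb}\le 2C_Ev(H)
 \qquad\text{for simple $b$ with }|b|\le\chi_G.
\end{equation}
Now let $f=\sum f_i\chi_{A_i}\in E_\cP$ satisfy $|f|\le\chi_G$. Then
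\[
 \EE_\cP Hf=\sum_i\frac{\ip{H\chi_{A_i}}{\chi_{A_i}}}{\mu(A_i)}f_i\chi_{A_i}
 +4\Ave_W\EE_\cP P_{W^c}HP_Wf,
\]
where $W$ runs over all unions of cells. The quotients are bounded by
$v(H)$, and \eqref{eq:off} bounds the second term. Taking the supremum
over $\cP$ gives $\norm{Hf}\le C_Ev(H)$. Cover $A$ by finitely many sets
of measure at most $t$, and approximate bounded functions uniformly by
simple ones.
\end{proof}

Elementary operators are produced by the usual averaging over signs. Fix
an invariant mean $\mathsf M$ on the abelian group of measurable functions
$\varepsilon:\Omega\to\{-1,1\}$.

\begin{lemma}\label{lem:average}
Let $K:E\to F$ be normal. Let $\theta$ be a Boolean homomorphism, not
necessarily complete, from the measure algebra of $\Omega$ into that of a
subset of $\Lambda$, and let $\Phi$ be the induced map on $L_\infty$. Then
\[
 \ip{Sf}g=\mathsf M_\varepsilon\ip{\Phi(\varepsilon)K(\varepsilon f)}g,
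 \qquad f\in E,\ g\in F^\times,
\]
defines an elementary operator with $SP_A=P_{\theta(A)}S$ and
\begin{equation}\label{eq:average}
 \norm{Sf-h}\le\sup_\varepsilon\norm{\Phi(\varepsilon)K(\varepsilon f)-h},
 \qquad f\in E,\ h\in F.
\end{equation}
If $F=E$ and $\theta$ is the identity, $S$ is a multiplication operator.
\end{lemma}

\begin{proof}
The bilinear form is dominated by $\rho_K$. By Lemma~\ref{lem:rho} it is
order continuous in each variable, so it defines a normal operator into
$F^{\times\times}=F$. Inequality \eqref{eq:average} follows by duality.
Invariance of the mean gives $S(\varepsilon f)=\Phi(\varepsilon)Sf$, that
is, $SP_A=P_{\theta(A)}S$.

Take a maximal disjoint family $(A_\gamma)$ of sets of finite positive
measure. Let $w=S\chi_{A_\gamma}$ on $\theta(A_\gamma)$ and $w=0$ off the
supremum of these sets. Then $S\chi_A=w\chi_{\theta(A)}$ for
$A\subseteq A_\gamma$. Normality of $S$ shows that
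$A\mapsto\theta(A)\cap\supp w$ is complete and that the corresponding
formula $Sf=w\Phi(f)$ extends to all of $E$.
\end{proof}

From now on we write $Q_B=T^{-1}P_BT$. Commutators of small norm
determine a Boolean isomorphism.

\begin{lemma}\label{lem:boolean}
Let $T$ be a binormal $2$-isomorphism, and suppose that
$\norm{[P_A,Q_B]}\le\eta\le c$ for all $A,B$. Then there is a Boolean
isomorphism $\theta$ of the measure algebras such that
$\norm{Q_{\theta(A)}-P_A}\le C\eta$ for all $A$.
\end{lemma}

\begin{proof}
We have $\norm{R_AQ_BR_A-Q_B}\le2\eta$ for all $A$. By
Lemma~\ref{lem:average}, $Q_B$ is within $2\eta$ of a multiplication
operator $M$. Since $\norm{M^2-M}\le C\eta$, it is within $C\eta$ of a
band projection $P_{\vartheta(B)}$. Distinct band projections are at
distance one. For small $\eta$, therefore, $\vartheta(B)$ is unique, and
$\vartheta$ preserves intersections and complements. In the same way,
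$TP_AT^{-1}$ is within $C\eta$ of a unique band projection
$P_{\theta(A)}$. By uniqueness, $\theta$ and $\vartheta$ are mutually
inverse.
\end{proof}

\section{Almost isometries on rearrangement-invariant spaces}\label{sec:main}

\subsection{Approximation in operator norm}

Once the Boolean isomorphism is available, a second use of the numerical
index makes the error linear in $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Put $n=n(E)$.

(i) By Proposition~\ref{prop:normal} we may assume that $T$ is binormal.
Theorem~\ref{thm:comm} gives $\norm{[P_A,Q_B]}\le C\delta^{1/60}/n$. If
$c_0$ is small, Lemma~\ref{lem:boolean} provides $\theta$ such that, for
every $A$, the operator $G=R_AT^{-1}R_{\theta(A)}T$ satisfies
\[
 h:=\norm{G-I}=2\norm{Q_{\theta(A)}-P_A}\le n/4.
\]
Both $G$ and $G^{-1}$ have norm at most $1+\delta$, and
\[
 -(G-I)=(G^{-1}-I)-(G-I)^2G^{-1}.
\]
For $\norm x=\norm{x^*}=x^*(x)=1$ this gives
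$-\delta-2h^2\le x^*((G-I)x)\le\delta$. Hence $nh\le\delta+2h^2$, and so
$h\le2\delta/n$. Consequently
\[
 \norm{R_{\theta(A)}TR_A-T}\le2\delta/n\qquad\text{for all }A.
\]
Lemma~\ref{lem:average} gives an elementary $S$ with $\norm S\le1$ and
$\norm{T-S}\le2\delta/n$. It is invertible when $c_0$ is small.

(ii) and (iii). A disjointness preserving $S$ with $\norm{S-I}<1$ is a
multiplication operator. Indeed, suppose that a set $D$ of finite positive
measure lies in $\supp Sf\setminus\supp f$. Then $S\chi_D$ vanishes on
$D$, so $\norm{(S-I)\chi_D}\ge\norm{\chi_D}$, which is impossible. Thus
$S$ preserves bands.

Let $\norm H=1$, and let $d(H)$ be the distance from $H$ to the
multiplication operators. These satisfy $v(M)=\norm M$. Therefore
$\norm{H-M}\ge\max\{1-\norm M,\norm M-v(H)\}$, and
\[
 d(H)\ge(1-v(H))/2.
\]
For $0<s\le1/4$, the distance from $e^{sH}$ to the disjointness preserving
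operators is thus at least $s\,d(H)-s^2$. By \eqref{eq:nr},
$T=e^{sH}/\norm{e^{sH}}$ is a $(1+\delta)$-isomorphism with
$\delta=e^{2s\,v(H)}-1$. If $n=0$, take $s=1/4$ and let $v(H)\to0$. This
proves (iii).

If $n>0$, letting $s\to0$ shows that an admissible $C_0$ satisfies
$C_0/n\ge d(H)/(2v(H))$. For $n\le1/3$, let $v(H)\to n$ to get
$C_0\ge(1-n)/4\ge1/6$. For $n\ge1/3$, take a norm-one $H$ of the form
$P_{A^c}HP_A$. Then $d(H)=1$, and $C_0\ge n/2\ge1/6$.
\end{proof}

\subsection{Approximation on sets of finite measure}

Here we must pass from almost disjointness to exact disjointness without
control of the operator norm. Results of this kind for other classes of
operators, and counterexamples, are due to Oikhberg and Tradacete
\cite{OT}.

\begin{lemma}\label{lem:round}
Let $\mu(A)<\infty$, and let $K:L_\infty(A)\to F$ be bounded. Suppose that
$\norm{\,|Kf|\wedge|Kg|\,}\le\eta$ whenever $f,g$ are disjoint and
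$|f|,|g|\le\chi_A$. Put $u=K\chi_A$. Then there is a Boolean homomorphism
from the measure algebra of $A$ into that of a subset of $\Lambda$ whose
induced map $\Phi$ satisfies
\[
 \norm{Kf-u\,\Phi(f)}\le C\eta\norm f_\infty.
\]
\end{lemma}

\begin{proof}
We begin with a scalar estimate. Let $a\in\mathbb R^N$, let $|a_k|$ be
maximal, and let $f\in[-1,1]^N$. Put
\[
 \sigma^2=\sum_{i\ne k}a_i^2,\qquad r=\sum_{i\ne k}f_ia_i.
\]
For a uniformly random set $W$ of indices and independent random signs
$\varepsilon_i$, let
\[
 m_1=\Ave\min\Bigl\{\Bigl|\sum_W\varepsilon_ia_i\Bigr|,
 \Bigl|\sum_{W^c}\varepsilon_ia_i\Bigr|\Bigr\}.
\]
Given $W$, the two sums are independent. The Paley--Zygmund inequality
therefore gives $m_1\norm a_2\ge c\Ave\sqrt Z$, where
$Z=\sum_{i\in W,\,j\notin W}a_i^2a_j^2$. With
$\Sigma=\sum_{i\ne j}a_i^2a_j^2$ we have $\Ave Z=\Sigma/4$,
$Z\le\Sigma/2$ and $\Sigma\ge\norm a_2^2\sigma^2$. Hence
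$\sigma\le Cm_1$.

Next place each index independently and uniformly in one of three sets
$W_1,W_2,W_3$, and let
\[
 m_2=\Ave\min\Bigl\{\Bigl|\sum_{W_1}f_ia_i\Bigr|,
 \Bigl|\sum_{W_2}f_ia_i\Bigr|\Bigr\}.
\]
Given that $k\in W_3$, both sums have mean $r/3$ and variance at most
$\sigma^2$. Thus $|r|/3\le3m_2+2\sigma$, and so $|r|\le C(m_1+m_2)$.

Let $\cP=(A_i)$ be a finite partition of $A$. Apply this estimate
pointwise to $a_i=K\chi_{A_i}$, and let $B_k$ be the set where $k$ is the
first maximizing index. The functions $m_1,m_2$ have norm at most $\eta$
by hypothesis. Hence, for $f=\sum f_i\chi_{A_i}$ with $|f|\le1$,
\begin{equation}\label{eq:argmax}
 \Bigl\lVert Kf-\sum_kf_k\chi_{B_k}K\chi_{A_k}\Bigr\rVert\le C\eta.
\end{equation}
Using this also for $f=\chi_A$, we get $\norm{Kf-u\,q_\cP(f)}\le C\eta$,
where $q_\cP(f)=\sum f_k\chi_{B_k}$. Let $q$ be a pointwise weak-star
cluster point of the maps $q_\cP$ as $\cP$ is refined. It extends to a
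positive unital map $L_\infty(A)\to L_\infty(\Lambda)$, and
\[
 \norm{Kf-u\,q(f)}\le C\eta\norm f_\infty.
\]

The operator $uq$ therefore satisfies the hypothesis of the lemma with
$C\eta$ in place of $\eta$. For this operator and $f=\chi_A$,
\eqref{eq:argmax} reads $\norm{u(1-\max_iq(\chi_{A_i}))}\le C\eta$. Under
refinement the maxima decrease to a function $p$, and the Fatou property
gives $\norm{u(1-p)}\le C\eta$. Define
\[
 \theta(D)=\{p>1/2\}\cap\{q(\chi_D)>1/2\}.
\]
At almost every point of $\{p>1/2\}$, exactly one member $D$ of a given
partition satisfies $q(\chi_D)>1/2$, and for it $q(\chi_D)\ge p$. Hence
$\theta$ is a Boolean homomorphism, and
$|q(f)-\Phi(f)|\le2(1-p)\norm f_\infty$ on $\{p>1/2\}$. The same
inequality is immediate on the complement, where $\Phi(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $\delta>c$ take $S=0$. Otherwise we may assume that $T$ is binormal.
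By Theorem~\ref{thm:comm} and Lemma~\ref{lem:index},
\[
 \norm{[P_D,Q_B]f}\le\eta:=C_A\delta^{1/60},\qquad |f|\le\chi_A,
\]
for all $D$ and $B$. By convexity, the same holds with $2\eta$ for
$Q_\varphi f=T^{-1}(\varphi Tf)$, where $|\varphi|\le1$.

Let $f,g$ be disjoint, with $|f|,|g|\le\chi_A$, and put $D=\supp f$.
Write $h=|Tf|\wedge|Tg|=\varphi_1Tf=\varphi_2Tg$ with $|\varphi_i|\le1$.
Then
\[
 T^{-1}h=P_{D^c}Q_{\varphi_1}f+P_DQ_{\varphi_2}g
 =-[P_D,Q_{\varphi_1}]f+[P_D,Q_{\varphi_2}]g,
\]
so $\norm h\le4\eta$. Lemma~\ref{lem:round} gives $u$ and $\theta$ with
$\norm{Tf-u\Phi(f)}\le C\eta$ for $|f|\le\chi_A$. Extend $\theta$ by
$\theta(D)=\theta(D\cap A)$, and apply Lemma~\ref{lem:average} to $K=T$.
The resulting operator has $\norm S\le1$. Since
$u\Phi(f)=\Phi(\varepsilon)u\Phi(\varepsilon f)$, inequality
\eqref{eq:average} gives $\norm{Sf-u\Phi(f)}\le C\eta$ for
$|f|\le\chi_A$. This proves the first assertion.

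If $\delta=0$, then $T$ is binormal by Proposition~\ref{prop:normal}. The
commutators vanish on simple functions, hence everywhere.
Lemma~\ref{lem:boolean} gives a Boolean isomorphism $\theta$, necessarily
complete, with $TP_D=P_{\theta(D)}T$. Lemma~\ref{lem:average} then shows
that $T=w\Phi$, and $w$ has full support because $T$ is onto. For $D$ of
finite measure, $\theta(D)=\supp T\chi_D$ and $w=T\chi_D$ on this set.
This gives uniqueness.
\end{proof}

\begin{remark}\label{rem:example}
Let $E$ be the Orlicz space on $(0,1)$ defined by
$M(u)=\max\{|u|,u^2\}$, with the Luxemburg norm. This norm agrees with the
$L_2$-norm on indicators but not in general, so
Theorem~\ref{thm:local} applies. Let $T$ rotate the pair
$(f(t),f(t+\tau))$ through $\pi/4$ for $0<t<\tau$, and leave the other
values unchanged. Since $0\le M(u)-u^2\le1/4$, we have
$\norm{T^{\pm1}}\le1+\tau/2$. For $f=\chi_{(0,\tau)}$ and
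$g=\chi_{(\tau,2\tau)}$,
\[
 \norm{\,|Tf|\wedge|Tg|\,}=\sqrt\tau=\norm f=\norm g.
\]
Every disjointness preserving operator therefore differs from $T$ by at
least $\sqrt\tau/2$ on $f$ or on $g$. Thus the exponent in
Theorem~\ref{thm:local} cannot exceed $1/2$, and $n(E)=0$ by
Theorem~\ref{thm:norm}.
\end{remark}

\section{Boyd indices and the Banach--Mazur distance}\label{sec:appl}

For a simple function $y$, let $D_ky$ denote a sum of $k$ disjoint
equimeasurable copies of $y$. The Boyd indices $p_E\le q_E$ are defined
by the growth of dilations \cite{LT}: their norms are $k^{1/p_E+o(1)}$
for the factor $k$ and $k^{-1/q_E+o(1)}$ for the factor $1/k$.

\begin{theorem}\label{thm:boyd}
If $2\notin[p_E,q_E]$, then $n(E)>0$.
\end{theorem}

\begin{proof}
Suppose that $n(E)=0$. It suffices to find, for each $k$, a simple
$y\ne0$ with $c\sqrt k\norm y\le\norm{D_ky}\le C\sqrt k\norm y$.

Applying Proposition~\ref{prop:normal} to $e^{sH}/\norm{e^{sH}}$ and
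letting $s\to0$ shows that any $H$ is at distance at most $24v(H)$ from
the normal operators. So there are normal operators of norm one with
arbitrarily small numerical radius. By Lemma~\ref{lem:rho}, compression
gives operators $H$ on spaces $E_\cP$ with $\norm H\ge1/2$ and $v(H)$
arbitrarily small. Here we may take cells of equal measure, whose number
is divisible by $k+1$.

Divide the cells at random into $k+1$ equal groups, with band projections
$P_0,\dots,P_k$. The diagonal of $H$ has norm at most $v(H)$, and the
average of $P_0HP_1$ is the off-diagonal part of $H$ times a factor at
least $(k+1)^{-2}$. Fix a division with
$\norm{P_0HP_1}\ge(k+1)^{-2}(1/2-v(H))$. The operator
$K=P_0HP_1+P_1HP_0$ is a signed average of conjugates of $H$ by sign
changes, so $v(K)\le v(H)$. After scaling we may assume that $\norm K=1$
and $v(K)\le1/(8k)$.

Taylor's formula and \eqref{eq:nr} give, for any operator $L$,
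\begin{equation}\label{eq:landau}
 \norm{Lx}\le\frac4s\norm x+2s\norm{L^2x}
 \qquad\text{if } s>0,\ s\,v(L)\le1.
\end{equation}
With $L=K$ and $s=8$ we get $\norm{K^2}\ge1/32$. Interchanging the first
two groups if necessary, we find a unit vector $x=P_0x$ with
$\norm{K^2x}\ge1/64$. Put $y=Kx$, so that $1/64\le\norm y\le1$.

Let $K_r$ be the conjugate of $K$ by a permutation interchanging groups
$1$ and $r$, and put $L=\sum_{r=1}^kK_r$. Then $v(L)\le1$. For $z=P_0z$
we have $Lz=D_k(Kz)$ and $L^2z=kK^2z$. Hence \eqref{eq:landau} with
$s=k^{-1/2}$ gives $\norm{Lz}\le6\sqrt k\norm z$. In particular,
$\norm{D_ky}\le6\sqrt k$ and $\norm{L^3x}\le6k^{3/2}$. Applying
\eqref{eq:landau} to $Lx$, we obtain
\[
 \frac k{64}\le\frac4s\norm{D_ky}+12sk^{3/2}.
\]
The choice $s=k^{-1/2}/1536$ gives $\norm{D_ky}\ge c\sqrt k$.
\end{proof}

Isomorphic rearrangement-invariant spaces on $(0,1)$ need not coincide
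\cite{JMST}. Almost isometric ones do, whatever the numerical index.

\begin{corollary}
Let $E$ be a space on $(0,1)$ whose norm is not proportional to the
$L_2$-norm. There is $\delta_E>0$ such that every rearrangement-invariant
space $F$ on $(0,1)$ at Banach--Mazur distance less than $1+\delta_E$ from
$E$ equals $E$, with an equivalent norm.
\end{corollary}

\begin{proof}
For small $\delta_E$, Proposition~\ref{prop:normal} and
Theorem~\ref{thm:local} give a binormal $2$-isomorphism $T$ and an
elementary contraction $S=w\Phi$ with
$\norm{Tf-Sf}\le\frac14\norm1_E\norm f_\infty$. Let $\theta$ induce
$\Phi$. Then $\ip{T^{-1}S\varepsilon}\varepsilon\ge1/2$ for every sign
function $\varepsilon$. By Lemma~\ref{lem:rho}, for large $k$ the operator
$S_k=P_{\{|w|\le k\}}S$ satisfies
$\ip{T^{-1}S_k\varepsilon}\varepsilon\ge1/4$ for every $\varepsilon$.
Lemma~\ref{lem:average}, applied to $T^{-1}S_k$ and the identity
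homomorphism, gives a multiplier $w'\ne0$ with
$\norm{w'f}_E\le2\norm{S_kf}_F$. Thus
\[
 \norm{w'f}_E\le2k\norm{\Phi(f)}_F,\qquad
 \norm{w\Phi(f)}_F\le\norm f_E
\]
for bounded $f$.

The measure $D\mapsto\lambda(\theta(D))$ is absolutely continuous. Choose
a set of positive measure on which its density is bounded and $|w'|$ is
bounded below. For $f$ supported there, the first inequality and the
boundedness of dilations give $\norm f_E\le C'\norm f_F$, with $C'$
independent of $f$. Next choose a set $L$ of positive measure on which
$|w|$ is bounded below. Then choose a set of positive measure on which the
density of $D\mapsto\lambda(L\cap\theta(D))$ is bounded below. For $f$
supported there, the second inequality gives $\norm f_F\le C''\norm f_E$.
Rearrangement invariance, a finite partition of $(0,1)$ and the Fatou
property extend both estimates to all functions.
\end{proof}

\appendix

\section{Approximation by normal operators}\label{app:normal}

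For $\delta=0$ and $\sigma$-finite standard spaces,
Proposition~\ref{prop:normal} is essentially
\cite[Proposition~2.5]{KR}, which rests on the ball topology of Godefroy
and Kalton \cite{GK}. We give a quantitative version of that argument.

Three classical facts are used \cite{DU,Zaanen}. Weakly unconditionally
Cauchy series in $L_1$ converge. Every operator from a $C(K)$-space into
an $L_1$-space is weakly compact. Finally, each element of $E^*$ is
uniquely the sum of an element of $E^\times$ and a singular functional,
which vanishes on an order dense ideal; the first component is given by a
contractive projection.

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Let $f\ge f_\alpha\downarrow0$ with $\norm f\le1$. Along any increasing
sequence of indices, the successive differences of $Tf_\alpha$ form a
weakly unconditionally Cauchy series. Hence $(Tf_\alpha)$ is a Cauchy net
in $L_1(|g|\,d\lambda)$ for every $g\in F^\times$. The limits determine
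one function $h\in F^{\times\times}=F$. Put $x_0=T^{-1}h$. Lower
semicontinuity of the norms gives, for all $x\in E$,
\[
 \norm{x+x_0}\le(1+\delta)\liminf_\alpha\norm{x+f_\alpha},
 \qquad
 \norm x\le\liminf_\alpha\norm{x-f_\alpha}.
\]
Start from $kx_0$ and apply these inequalities alternately. For any
$\eta>0$ we find $\alpha_1\le\dots\le\alpha_{2k}$ with
\[
 k\norm{x_0}\le(1+\delta)^k
 \norm{f_{\alpha_1}-f_{\alpha_2}+\dots-f_{\alpha_{2k}}}+\eta
 \le(1+\delta)^k+\eta.
\]
Taking $k=\lceil1/\delta\rceil$, or $k\to\infty$ if $\delta=0$, gives
$\norm h\le\norm{x_0}\le6\delta$.

For $g\in F^\times$ write $T^*g=\phi_g+\psi_g$, with $\phi_g\in E^\times$
and $\psi_g$ singular. Given $f\ge0$ of norm at most one, choose
$f\ge f_\alpha\downarrow0$ with $\psi_g(f_\alpha)=\psi_g(f)$. Then
$\psi_g(f)=\lim\ip{Tf_\alpha}g=\ip hg$. Hence
$\norm{\psi_g}\le12\delta\norm g$.

Fix $f\ge0$ and $g$. The ideal $E_f$ generated by $f$ is a $C(K)$-space,
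and its dual is an $L_1$-space. The operator
$\varphi\mapsto T^*(\varphi g)|_{E_f}$ on $L_\infty(\lambda)$ is weakly
compact and weak-star continuous. It is therefore weak-star to weak
continuous on bounded sets. Taking the order-continuous part and
evaluating at $f$ is a bounded functional on $E_f^*$. Thus
$g\mapsto\phi_g(f)$ is order continuous, and so is represented by an
element $T_0f\in F$. Extended linearly, $T_0$ is normal,
$\norm{T_0}\le1$, and $\norm{T-T_0}\le12\delta$.

For small $\delta$, $T_0$ is a $(1+C\delta)$-isomorphism. The same
argument gives a normal $T_1$ with $\norm{T^{-1}-T_1}\le24\delta$. By the
Neumann series, $T_0^{-1}=(T_1T_0)^{-1}T_1$ is normal.
\end{proof}

\section{The commutator estimate}\label{app:comm}

By Proposition~\ref{prop:normal}, it suffices to prove
Theorem~\ref{thm:comm} for small $\delta$ and binormal $T$. Let
$T^\sharp:E^\times\to F^\times$ be the restriction of $(T^{-1})^*$. Thus
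$\ip{Q_Bf}g=\int_BTf\cdot T^\sharp g$. We write $a_-=\max\{-a,0\}$.

\subsection{Symmetric perturbations}

A \emph{step function} on $\Omega\times(0,1)$ is a finite linear
combination of indicators of rectangles of finite measure. Its norms in
$E$ and $E^\times$ are those of an equimeasurable simple function on
$\Omega$. We write $\overline X$ for the integral of $X$ in the second
variable; this operation is contractive for both norms.

The next lemma is where the rearrangement invariance of $F$ is used. The
family of sign functions in its proof is taken from Pinkus's proof of the
Hobby--Rice theorem \cite{Pinkus}.

\begin{lemma}\label{lem:symmetric}
Let $X,X^*$ be step functions with $\norm X_E\le1$,
$\norm{X^*}_{E^\times}=1$ and $\ip X{X^*}=\norm X_E$. Suppose that, for
each $t$, the distribution of $X(t,\cdot)$ is symmetric about its mean.
Put $z=\overline X$ and $z^*=\overline{X^*}$. Then
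\[
 \int(Tz\cdot T^\sharp z^*)_-\,d\lambda\le\delta/2.
\]
\end{lemma}

\begin{proof}
Put $u=Tz$. It suffices to prove $\ip{Q_Bz}{z^*}\ge-\delta/2$ when $B$ has
finite measure and $u$ is bounded on $B$. Let $\Omega_0$ be a set of
finite measure such that $\Omega_0\times(0,1)$ carries $X$ and $X^*$, and
fix $\eta>0$. Partition $\Omega_0$ into cells on each of which
$X(t,\cdot)$ and $X^*(t,\cdot)$ do not depend on $t$. Make the partition
so fine that $Q_Bz$ is within $\eta$, in $L_1(\Omega_0)$, of a function
constant on the cells.

Choose a simple $z'\ge0$ which has the distribution of $|X-z|$ on each
cell. Then $\norm{z'}\le2$. Call a sign function $\varepsilon$ on
$\Omega_0$ \emph{balanced} if it has integral zero on each level set of
$z'$ in each cell. For such $\varepsilon$, the function
$x=z+\varepsilon z'$ has the distribution of $X$ on each cell. We can
then choose $x^*$ so that $(x,x^*)$ has the distribution of $(X,X^*)$ on
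each cell. In particular,
\begin{equation}\label{eq:realize}
 \norm{x^*}=1,\qquad \ip x{x^*}=\norm x\le1,\qquad
 |\ip{Q_Bz}{x^*-z^*}|\le2\eta\norm{X^*}_\infty.
\end{equation}

Put $r=T(\varepsilon z')$. For every $\varepsilon$, the set
$B'=B\cap\{|r|>J\eta\}$ has measure at most
$2\norm{\chi_B}_{F^\times}/(J\eta)$. By Lemma~\ref{lem:rho}, we can fix an
integer $J$ such that, for every $\varepsilon$,
\begin{equation}\label{eq:tail}
 \rho_{T^{-1}}(u\chi_{B'},\chi_{\Omega_0})\le\eta.
\end{equation}
Partition $B$ into finitely many sets $L$ on which $u$ oscillates by at
most $\eta$, and put $\tau_j(s)=\max\{1-|s/\eta-j|,0\}$. We claim that
some balanced $\varepsilon$ satisfies
\begin{equation}\label{eq:borsuk}
 \int_L\tau_j(r)\,d\lambda=\int_L\tau_{-j}(r)\,d\lambda
 \qquad\text{for all $L$ and all }|j|\le J.
\end{equation}

Let $d$ be the total number of these equations and the balancing
equations. Choose an increasing family $(\Omega^s)_{0\le s\le1}$ of
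subsets of $\Omega_0$ with $\mu(\Omega^s)=s\mu(\Omega_0)$. For
$a=(a_0,\dots,a_d)$ in the Euclidean unit sphere, use this family to cut
$\Omega_0$ into consecutive pieces of relative measures
$a_0^2,\dots,a_d^2$. Let $\varepsilon_a=\operatorname{sign}a_i$ on the
$i$th piece. The map $a\mapsto\varepsilon_a$ is odd and continuous in
measure. By Lemma~\ref{lem:rho}, $a\mapsto T(\varepsilon_az')$ is
continuous into $L_1(B)$. Each of the $d$ equations therefore asks for
the vanishing of a continuous odd function of $a$. The Borsuk--Ulam
theorem proves the claim.

For this $\varepsilon$, put $\varphi=\chi_B\sum_{|j|\le J}\tau_j(r)$. Then
$0\le\varphi\le\chi_B$, and $\varphi=1$ on $B\setminus B'$. Define
\[
 Kf=(1-\varphi)f-\sum_L\sum_{|j|\le J}\chi_L\tau_j(r)\,
 \frac{\int_L\tau_{-j}(r)f}{\int_L\tau_{-j}(r)},
\]
omitting terms with zero denominator. This operator is contractive on
$L_\infty$, and on $L_1$ by \eqref{eq:borsuk}. Hence it is contractive on
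$F$. Take $f=Tx=u+r$. At a point of $L$ where $\tau_j(r)\ne0$, the
quotient above is within $3\eta$ of $u-r$. Thus
\[
 |KTx-(Tx-2\varphi u)|\le3\eta\chi_B,
\]
and consequently
\[
 \norm{x-2T^{-1}(\varphi u)}\le(1+\delta)(\norm x+3\eta\norm{\chi_B}_F).
\]
Pair the left side with $x^*$ and use \eqref{eq:realize} and
\eqref{eq:tail}. This gives
\[
 \ip{Q_Bz}{z^*}\ge-\delta/2-3\eta\norm{\chi_B}_F-3\eta\norm{X^*}_\infty.
\]
Let $\eta\to0$.
\end{proof}

Arithmetic progressions allow a vector and its functional to be scaled
by the same factor. The cancellation is the one behind L\'evy's universal
chord theorem.

\begin{lemma}\label{lem:progression}
Let $x\in E$ be a simple unit vector. Let $\cN$ be a nonempty finite set
of positive integers and $m$ a positive integer with
$\beta=|\cN|/m\le1/2$. There is a function $x^*$, constant on the level
sets of $x$ and zero off its support, such that
\[
 \norm{x^*}_{E^\times}\le(1-\beta)^{-1},\qquad \ip x{x^*}\ge1-\beta,
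\]
and
\begin{equation}\label{eq:positive}
 \int\bigl(T(ax)\cdot T^\sharp(ax^*)\bigr)_-\,d\lambda\le\delta/2
\end{equation}
for every function $a$ with values in $\{0\}\cup\{\pm1/k:k\in\cN\}$ whose
support occupies at most the fraction $1/m$ of each nonzero level set of
$x$.
\end{lemma}

\begin{proof}
After composing $T$ with a sign change, we may assume that $x\ge0$. Let
$\nu_k$ be the uniform distribution on
\[
 \{1,\ 1-2/k,\ 1-4/k,\ \dots,\ -1+2/k\}.
\]
It is symmetric about $1/k$. Its points other than $1$ are symmetric
about $0$, so every odd function $\psi$ satisfies
\begin{equation}\label{eq:telescope}
 \int\psi\,d\nu_k=\psi(1)/k.
\end{equation}
Let $\nu_k'$ be the image of $\nu_k$ under the absolute value, and let
$\zeta$ be a simple function on $(0,1)$ with distribution
\[
 \pi=(1-\beta)\delta_1+\frac1m\sum_{k\in\cN}\nu_k',
\]
where $\delta_1$ is the point mass at $1$.

Choose a nonnegative norming functional $X_0^*$ for
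$X_0(t,s)=x(t)\zeta(s)$ which vanishes where $X_0$ does and is constant
on the level sets of $X_0$. Over a nonzero level set $\ell$ of $x$ it has
the form $\psi_\ell(\zeta)$. Extend $\psi_\ell$ to an odd function, and
put $x^*=\psi_\ell(1)$ on $\ell$. We have
$\psi_\ell(\zeta)\le\psi_\ell(1)$. Otherwise, exchanging values of $X_0^*$
on two small sets of equal measure would increase the pairing without
changing the norm. Hence
\[
 \ip x{x^*}\ge\ip{X_0}{X_0^*}=\norm{X_0}
 \ge\norm{\overline{X_0}}\ge1-\beta.
\]
Also $(1-\beta)x^*\le\overline{X_0^*}$, which gives the bound on
$\norm{x^*}$.

Given $a$, define a step function $\Xi$ over $\supp x$ as follows. Where
$a(t)=\pm1/k$, let $\pm\Xi(t,\cdot)$ have distribution $\nu_k$. On
$\ell\cap\{a=0\}$, give $\Xi(t,\cdot)$ a distribution symmetric about
zero, chosen so that $|\Xi|$ has distribution $\pi$ on $\ell\times(0,1)$.
This is possible because the part of $\ell$ where $a\ne0$ contributes at
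most $m^{-1}\sum_k\nu_k'\le\pi$. Put $X=x\Xi$, and let
$X^*=\psi_\ell(\Xi)$ over $\ell$. Up to a common change of sign,
$(X,X^*)$ has the distribution of $(X_0,X_0^*)$. It therefore satisfies
the hypotheses of Lemma~\ref{lem:symmetric}. By \eqref{eq:telescope},
$\overline X=ax$ and $\overline{X^*}=ax^*$.
\end{proof}

\subsection{The determinant estimate}

Each element of $\cN$ uses up some measure, while pairs of elements
supply test directions. We need nearly $|\cN|^2$ well-spread directions.

\begin{lemma}\label{lem:plane}
Let $N\ge2$ be an integer and $\eta=4N^{-7/4}$. There is a set
$\cN\subseteq\{1,\dots,N^4\}$ with $|\cN|\le2N$ such that, for all
$U,Y\in\mathbb R^2$,
\[
 |\det(U,Y)|\le2\eta|U||Y|
 +\frac{N^8}\eta\sum_{\mathbf a}
 \bigl((\mathbf a\cdot U)(\mathbf a\cdot Y)\bigr)_-,
\]
where $\mathbf a$ runs over the vectors $(\pm1/k,1/k')$ with
$k,k'\in\cN$.
\end{lemma}

\begin{proof}
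Let $\cN$ consist of the numbers $\lceil N^{2+2j/N^2}\rceil$ with
\[
 j\in\{0,1,\dots,N-1\}\cup\{N,2N,\dots,N^2\}.
\]
Every integer in $[-N^2,N^2]$ is a difference of two such indices. Hence
every point of $[-2\log N,2\log N]$ is within $(\log N+1)/N^2$ of some
$\log(k/k')$. It follows that every line through the origin makes an
angle at most $(\log N+2)/N^2\le\eta$ with one of the vectors
$\mathbf a$.

Let $2\alpha$ be the angle between nonzero $U$ and $Y$. Choose
$\mathbf a$ at an angle $\vartheta\le\eta$ from the line perpendicular to
their bisector. Then
\[
 (\mathbf a\cdot U)(\mathbf a\cdot Y)
 =|\mathbf a|^2|U||Y|(\sin^2\vartheta-\sin^2\alpha).
\]
Now use $|\mathbf a|^{-2}\le N^8$ and
$\sin2\alpha\le2\sin\alpha\le\eta+\eta^{-1}\sin^2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Put $H=[P_A,Q_B]$, so that $\norm H\le4$. Let $N$ be a large integer with
$N^{15}\delta\le1$. Take $\eta$ and $\cN$ from Lemma~\ref{lem:plane}, and
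put $m=\lceil2N^{3/2}\rceil$. Then $\beta=|\cN|/m\le N^{-1/2}$.

Let $x$ be a simple unit vector, and take $x^*$ from
Lemma~\ref{lem:progression}. Partition $A\cap\supp x$ into
$D_1,\dots,D_m$ and $A^c\cap\supp x$ into $D_1',\dots,D_m'$, dividing the
trace of each level set of $x$ into equal parts. Put
\[
 u_i=T(x\chi_{D_i}),\quad u_j'=T(x\chi_{D_j'}),\quad
 y_i=T^\sharp(x^*\chi_{D_i}),\quad y_j'=T^\sharp(x^*\chi_{D_j'}),
\]
and let $U_{ij}=(u_i,u_j')$ and $Y_{ij}=(y_i,y_j')$. Expanding the
commutator gives
\begin{equation}\label{eq:expand}
 \ip{Hx}{x^*}=\sum_{i,j}\int_B(u_j'y_i-u_iy_j')
 =-\sum_{i,j}\int_B\det(U_{ij},Y_{ij}).
\end{equation}

The set $D_i\cup D_j'$ occupies the fraction $1/m$ of each nonzero level
set of $x$. By \eqref{eq:positive}, each of the at most $8N^2$ vectors
$\mathbf a$ satisfies
\[
 \int\bigl((\mathbf a\cdot U_{ij})(\mathbf a\cdot Y_{ij})\bigr)_-\le\delta/2.
\]
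Moreover, the Cauchy--Schwarz inequality gives
\[
 \sum_{i,j}|U_{ij}||Y_{ij}|\le
 m\Bigl(\sum_iu_i^2+\sum_ju_j'^2\Bigr)^{1/2}
  \Bigl(\sum_iy_i^2+\sum_jy_j'^2\Bigr)^{1/2}.
\]
By Khinchine's inequality, the first square function is at most
$\sqrt2\Ave|T(\varepsilon x)|$, where $\varepsilon$ runs over the signs
constant on the pieces. Its norm in $F$ is thus at most $\sqrt2$.
Similarly, the second has norm at most $\sqrt2(1+\delta)\norm{x^*}$ in
$F^\times$. Lemma~\ref{lem:plane} and \eqref{eq:expand} now yield
\begin{equation}\label{eq:almost}
 |\ip{Hx}{x^*}|\le C\eta m+Cm^2N^{10}\delta/\eta
 \le C\bigl(N^{-1/4}+N^{59/4}\delta\bigr)\le CN^{-1/4}.
\end{equation}

It remains to pass from these almost norming functionals to the numerical
radius. Let $s=N^{-1/4}$, so that $\beta\le s^2$. For a family of cells
$\cP$, put $H_\cP=\EE_\cP H|_{E_\cP}$. If $x\in E_\cP$, then $x^*$ is also
constant on the cells. Hence \eqref{eq:almost} gives
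\[
 \norm{(I\pm sH_\cP)x}\ge(1-Cs^2)\norm x,\qquad x\in E_\cP.
\]
Since $(I+sH_\cP)(I-sH_\cP)=I-s^2H_\cP^2$, it follows that
$\norm{I\pm sH_\cP}\le1+Cs^2$. As $H$ is normal, taking the supremum over
$\cP$ gives $\norm{I\pm sH}\le1+Cs^2$. By \eqref{eq:nr},
$v(H)\le CN^{-1/4}$. Take $N=\lfloor\delta^{-1/15}\rfloor$, or let
$N\to\infty$ if $\delta=0$.
\end{proof}

\end{document}
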